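\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\Large\bf A Short Proof of the Upper Semicontinuity of Random
Attractors for Reaction-Diffusion Equations on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang's theorem on the upper semicontinuity of random attractors for the
stochastic Reaction-Diffusion equation on $\R^n$ is derived from one comparison
estimate: additive noise of intensity $\epsilon$ moves a solution by
$O(\epsilon)$ in $L^2(\R^n)$, uniformly over all initial data. The proof
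contains no compactness argument, and it removes one hypothesis on the
nonlinearity.
\end{abstract}

{\bf Key words.} Random attractor, upper semicontinuity, additive noise,
unbounded domain, truncation.

{\bf MSC 2020.} Primary 37L55. Secondary 60H15, 35B41.

\section{Introduction}

This paper is about the small noise limit of the equation
\begin{equation}\label{eq}
du+(\lambda u-\Delta u)\,dt=(f(x,u)+g(x))\,dt+\epsilon h\,dW,
\qquad x\in\R^n,
\end{equation}
in which $\lambda>0$, the functions $g$ and $h$ depend only on $x$, the
nonlinearity $f$ is dissipative, and $W$ is a scalar two-sided Wiener process.
Let $\A_\epsilon(\omega)$ be the random attractor of \eqref{eq} in $L^2(\R^n)$,
and let $\A$ be the global attractor for $\epsilon=0$. Wang
\cite[Theorem 6.3]{wan1} proved that, almost surely,
\begin{equation}\label{goal}
\lim_{\epsilon\to0}\dist(\A_\epsilon(\omega),\A)=0 .
\end{equation}
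We give a short proof of this theorem under weaker assumptions. We also recover
the abstract criterion \cite[Theorem 3.1]{wan1} from which it was first deduced.

Random attractors go back to \cite{cra,fla}, and their existence for \eqref{eq}
is due to Bates, Lu and Wang \cite{blw}. Upper semicontinuity under small noise
was established by Caraballo, Langa and Robinson \cite{car}, with applications
on bounded domains. On $\R^n$, Wang made up for the lack of compact embeddings
by showing that $\bigcup_{0<\epsilon\le1}\A_\epsilon(\omega)$ is precompact.
His proof subtracts an Ornstein-Uhlenbeck process and obtains bounds, uniform in
$\epsilon$, in $L^2$, in $L^p$, in $H^1$ and on the tails of solutions. A
further estimate, which requires a growth condition on $\partial f/\partial s$,
gives the convergence of solutions. Compactness uniform in the parameter has
remained the usual route; see, for example, \cite{fan,kin2,wan2,zha}.

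We make just one estimate on the stochastic equation. Lemma \ref{close} says
that the solutions with and without noise, started at the same point, differ at
time $T$ by at most $\epsilon\,C(T,\omega)$, where $C(T,\omega)$ \emph{does not
depend on that point}. Because of this uniformity the lemma can be used twice.
With $T=1$, it passes the dissipativity of the deterministic equation on to
\eqref{eq}, and so bounds $\A_\epsilon$. With $T$ large, it shows that
$\A_\epsilon$ is close to the image of a fixed ball under the deterministic
flow, and hence to $\A$.

The last step is the classical triangle inequality argument for deterministic
attractors \cite{hal}; for related uses of invariance in the random case, see
\cite{car,kin1,li}. That argument could also be combined with
\cite[Lemmas 5.1, 5.2 and 6.2]{wan1}. This would avoid compactness, but it would
keep the Ornstein-Uhlenbeck bounds, the $L^2$ and $L^p$ energy estimates for
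\eqref{eq}, and the growth condition. Lemma \ref{close} dispenses with these
too. Its proof uses Stampacchia's truncation method \cite{sta}. The closest
result we know is due to Salins \cite[Section 6]{sal}, who showed, for the
purpose of large deviations, that a one-sided Lipschitz condition makes the
solution map globally Lipschitz in the supremum norm on a bounded domain. Here
$h$ may be unbounded and nonzero constants are not in $L^2(\R^n)$, so we compare
the difference of solutions with a multiple of $|h|$.

Section 2 fixes the terminology, and Section 3 contains the abstract argument.
Section 4 gives the assumptions on \eqref{eq} and quotes the existence of the
solutions and attractors which appear in \eqref{goal}. The estimates are proved
in Section 5, and the main theorem in Section 6.

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\R^n)$, $\|\cdot\|_p$
refers to $L^p(\R^n)$, and $w^+=\max\{w,0\}$. For a continuous path $\omega$ we
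put $|\omega|_T=\max_{0\le t\le T}|\omega(t)|$.

\section{Random attractors}

We use the standard language of \cite{arn}. For nonempty subsets $B$ and $C$ of
a Banach space $X$, write
\[
\|B\|_X=\sup_{x\in B}\|x\|_X,\qquad
\dist(B,C)=\sup_{x\in B}\inf_{y\in C}\|x-y\|_X .
\]
Let $(\theta_t)_{t\in\R}$ be a measure preserving flow on a probability space
$(\Omega,\mathcal F,P)$. Let $\phi$ be a continuous random dynamical system on
$X$, that is, a measurable cocycle of continuous maps $\phi(t,\omega,\cdot)$
over this flow, and let $\D$ be a collection of families
$D=\{D(\omega)\}_{\omega\in\Omega}$ of nonempty subsets of $X$.

\begin{defn}
A family $A$ is \emph{invariant} if, almost surely,
\begin{equation}\label{inv}
A(\omega)=\phi(t,\theta_{-t}\omega,A(\theta_{-t}\omega))
\quad\mbox{for all } t\ge0 .
\end{equation}
A family $E$ is \emph{absorbing} if for each $D\in\D$, almost surely,
$\phi(t,\theta_{-t}\omega,D(\theta_{-t}\omega))\subseteq E(\omega)$ for all
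large $t$. A \emph{$\D$-random attractor} is an invariant compact random set
$A\in\D$ such that for each $D\in\D$, almost surely,
\[
\lim_{t\to\infty}
\dist\big(\phi(t,\theta_{-t}\omega,D(\theta_{-t}\omega)),A(\omega)\big)=0 .
\]
\end{defn}

\begin{defn}
The \emph{global attractor} of a semigroup $\Phi(t)$ of continuous maps on $X$
is a compact invariant set $\A$ such that $\dist(\Phi(t)B,\A)\to0$ as
$t\to\infty$ for every bounded $B\subseteq X$.
\end{defn}

When these objects depend on $\epsilon$, the exceptional null sets are
understood not to depend on $\epsilon$. This convention is implicit in
\cite{wan1}. It gives a meaning to an almost sure limit as $\epsilon\to0$, and
it holds automatically if $\epsilon$ runs through a sequence. We also note that
a property which holds for almost every $\omega$ holds, almost surely, at all
the points $\theta_{-k}\omega$, $k=0,1,2,\dots$.

\section{Upper semicontinuity of random attractors}

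Let $\Phi$ be a semigroup of continuous maps on $X$ with global attractor $\A$.
For $\epsilon>0$, let $\Phi_\epsilon$ be a random dynamical system on $X$ with
an invariant family $\A_\epsilon$. We consider two conditions. The first is
that, for some deterministic constant $R$, almost surely
\begin{equation}\label{c1}
\limsup_{\epsilon\to0}\|\A_\epsilon(\omega)\|_X\le R .
\end{equation}
The second is that, for every integer $m\ge1$, almost surely
\begin{equation}\label{c2}
d_\epsilon(m,\omega):=\sup_{x\in\A_\epsilon(\omega)}
\|\Phi_\epsilon(m,\omega,x)-\Phi(m)x\|_X\to0
\quad\mbox{as }\epsilon\to0 .
\end{equation}

\begin{thm}\label{abstract}
If \eqref{c1} and \eqref{c2} hold, then almost surely
$\dist(\A_\epsilon(\omega),\A)\to0$ as $\epsilon\to0$.
\end{thm}

\begin{proof}
Let $B=\{x:\|x\|_X\le R+1\}$ and fix $m$. For small $\epsilon$ we have
$\A_\epsilon(\theta_{-m}\omega)\subseteq B$ by \eqref{c1}, and then \eqref{inv}
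and the triangle inequality give
\[
\dist(\A_\epsilon(\omega),\A)\le
d_\epsilon(m,\theta_{-m}\omega)+\dist(\Phi(m)B,\A).
\]
Let $\epsilon\to0$, and then let $m\to\infty$.
\end{proof}

Wang's criterion is a special case. We include it for completeness and do not
use it later.

\begin{cor}[{\cite[Theorem 3.1]{wan1}}]
Let $\Phi_\epsilon$ have a $\D$-random attractor $\A_\epsilon$ and an absorbing
family $E_\epsilon$. Suppose there are constants $R,\epsilon_0>0$ such that,
almost surely,
\begin{itemize}
\item[(i)] $\Phi_{\epsilon_k}(t,\omega,x_k)\to\Phi(t)x$ whenever $t\ge0$,
$\epsilon_k\to0$ and $x_k\to x$;
\item[(ii)] $\limsup_{\epsilon\to0}\|E_\epsilon(\omega)\|_X\le R$;
\item[(iii)] $\bigcup_{0<\epsilon\le\epsilon_0}\A_\epsilon(\omega)$ is
precompact.
\end{itemize}
Then almost surely $\dist(\A_\epsilon(\omega),\A)\to0$ as $\epsilon\to0$.
\end{cor}

\begin{proof}
Since $\A_\epsilon\in\D$ is invariant,
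$\A_\epsilon(\omega)\subseteq E_\epsilon(\omega)$, so (ii) gives \eqref{c1}.
Take any $\epsilon_k\to0$ and $x_k\in\A_{\epsilon_k}(\omega)$. By (iii), $x_k$
tends to some $x$ along a subsequence. Along this subsequence
$\Phi_{\epsilon_k}(m,\omega,x_k)$ and $\Phi(m)x_k$ both tend to $\Phi(m)x$, by
(i) and the continuity of $\Phi(m)$. This gives \eqref{c2}.
\end{proof}

\section{Stochastic Reaction-Diffusion equations on $\R^n$}

From now on $X=L^2(\R^n)$, $P$ is the Wiener measure on continuous paths
$\omega:\R\to\R$ with $\omega(0)=0$, and
$\theta_t\omega=\omega(\cdot+t)-\omega(t)$. By the law of large numbers, we may
take for $\Omega$ a $\theta$-invariant set of full measure on which
\begin{equation}\label{lln}
\omega(t)/t\to0\quad\mbox{as } |t|\to\infty .
\end{equation}

Our assumptions are those of \cite[Section 4]{wan1}. Let $p\ge2$,
$\frac1p+\frac1q=1$, $g\in L^2(\R^n)$ and $h\in H^2(\R^n)\cap W^{2,p}(\R^n)$.
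The function $f$ is smooth, and on $\R^n\times\R$ it obeys
\begin{align}
f(x,s)s&\le-\alpha_1|s|^p+\psi_1(x),\label{f1}\\
|f(x,s)|&\le\alpha_2|s|^{p-1}+\psi_2(x),\label{f2}\\
\partial_sf(x,s)&\le\beta,\label{f3}\\
|\partial_xf(x,s)|&\le\psi_3(x),\label{f4}
\end{align}
with $\alpha_1,\alpha_2,\beta>0$, $\psi_1\in L^1\cap L^\infty$,
$\psi_2\in L^2\cap L^q$ and $\psi_3\in L^2$. Theorem 6.3 of \cite{wan1} has the
additional hypothesis
\begin{equation}\label{extra}
|\partial_sf(x,s)|\le\alpha_3|s|^{p-2}+\psi_4(x),
\qquad \psi_4\in L^{p/(p-2)}(\R^n),
\end{equation}
which we do not assume.

For $T>0$, consider the following space and its dual:
\[
Y=L^2(0,T;H^1)\cap L^p(0,T;L^p),\qquad
Y'=L^2(0,T;H^{-1})+L^q(0,T;L^q).
\]
By \eqref{f2}, $f(x,u)\in Y'$ whenever $u\in Y$. A solution of \eqref{eq} with
initial value $u_0\in L^2(\R^n)$ is a function $u$ which belongs to
$C([0,T];L^2)\cap Y$ for every $T$ and satisfies, in $H^{-1}+L^q$,
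\begin{equation}\label{sol}
u(t)=u_0+\int_0^t\big(\Delta u-\lambda u+f(x,u)+g\big)\,d\tau
+\epsilon h\,\omega(t).
\end{equation}
This is the weak solution used in \cite{blw,wan1}. It is written there as
$u=v+\epsilon hy$, where
\[
v_t=\Delta u-\lambda v+f(x,u)+g,\qquad
y(t)=y(0)-\lambda\int_0^ty\,d\tau+\omega(t).
\]
Integrating the first equation and adding $\epsilon h$ times the second gives
\eqref{sol}.

Like \cite{wan1}, we take the existence of the objects in \eqref{goal} from
\cite{blw}. Under the assumptions above, \eqref{sol} has a unique solution
$u(t)=\Phi_\epsilon(t,\omega,u_0)$, and $\Phi_\epsilon$ is a continuous random
dynamical system with a random attractor for the collection of tempered sets.
For $\epsilon=0$ the solutions form a semigroup $\Phi(t)$ with a global
attractor $\A$. In \cite{wan1} the random attractor is taken with respect to the
larger collection
\begin{equation}\label{D}
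\D=\big\{D:\ e^{-\lambda t/2}\|D(\theta_{-t}\omega)\|\to0
\mbox{ as } t\to\infty,\mbox{ almost surely}\big\}.
\end{equation}
With either choice, $\A_\epsilon$ is an invariant family belonging to $\D$, and
we use nothing else about it.

We need two standard rules of calculus. First, for $w\in H^1(\R^n)$ we have
$\nabla w^+=1_{\{w>0\}}\nabla w$ and $|\nabla|w||\le|\nabla w|$
\cite[Lemma 7.6]{gil}. Second, if $w\in C([0,T];L^2)\cap Y$ and $w_t\in Y'$,
then
\begin{equation}\label{chain}
\|w^+(t)\|^2-\|w^+(s)\|^2=2\int_s^t\langle w_t,w^+\rangle\,d\tau,
\qquad 0\le s\le t\le T.
\end{equation}
Indeed, for $0<s<t<T$ this is the ordinary chain rule when $w$ is replaced by
its mollifications $w_j$ in time. On $[s,t]$ we have $w_j\to w$ uniformly in
$L^2$ and $\partial_tw_j\to w_t$ in $Y'$, while $w_j^+$ is bounded in $Y$ and
therefore tends weakly to $w^+$. So the identity passes to the limit, and it
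extends to $s=0$ and $t=T$ by continuity. Applying \eqref{chain} to $w$ and $-w$
gives the usual formula for $\|w\|^2$.

\section{Uniform estimates of solutions}

We begin with the familiar energy inequality for the equation without noise.

\begin{lem}\label{diss}
Let $M^2=2\lambda^{-1}\|\psi_1\|_1+\lambda^{-2}\|g\|^2$. For all $t\ge0$ and
$u_0\in L^2(\R^n)$,
\[
\|\Phi(t)u_0\|\le e^{-\lambda t/2}\|u_0\|+M .
\]
\end{lem}

\begin{proof}
Test the equation for $u=\Phi(t)u_0$ with $u$. By \eqref{f1},
\[
\frac{d}{dt}\|u\|^2+2\lambda\|u\|^2\le2\|\psi_1\|_1+2\|g\|\|u\|
\le\lambda\|u\|^2+\lambda M^2 .
\]
Hence $\|u(t)\|^2\le e^{-\lambda t}\|u_0\|^2+M^2$.
\end{proof}

The next lemma is the main point of the paper. Its right-hand side does not
involve $u_0$.

\begin{lem}\label{close}
Let $N^2=\|h\|^2+\beta^{-1}\|\nabla h\|^2$. For all $\epsilon>0$, $T>0$,
$\omega\in\Omega$ and $u_0\in L^2(\R^n)$,
\[
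\|\Phi_\epsilon(T,\omega,u_0)-\Phi(T)u_0\|
\le6\epsilon Ne^{2\beta T}|\omega|_T .
\]
\end{lem}

\begin{proof}
Call the two solutions $u^\epsilon$ and $u$, and let
$\delta=\epsilon|\omega|_T$. Fix a sign $\sigma\in\{1,-1\}$ and set, for
$0\le t\le T$,
\[
b=\delta|h|+\sigma\epsilon h\,\omega(t),\qquad
w=\sigma(u^\epsilon-u)-b .
\]
Then
\begin{equation}\label{b}
0\le b\le2\delta|h|,\qquad |\nabla b|\le2\delta|\nabla h|,\qquad w^+(0)=0 .
\end{equation}
The noise term of \eqref{sol} cancels in $w$, and $\delta|h|$ does not depend on
time. Thus $w\in C([0,T];L^2)\cap Y$ satisfies
\[
w_t=\Delta(w+b)-\lambda(w+b)+\sigma\big(f(x,u^\epsilon)-f(x,u)\big)
\quad\mbox{in } Y' .
\]
Where $w>0$ we have $\sigma(u^\epsilon-u)=w+b>0$. At such points, the mean value
theorem and \eqref{f3} give
\[
-\lambda(w+b)+\sigma\big(f(x,u^\epsilon)-f(x,u)\big)\le\beta(w+b).
\]
We now test with $w^+$. By \eqref{chain}, Young's inequality and \eqref{b},
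\begin{align*}
\frac12\frac{d}{dt}\|w^+\|^2
&\le-\|\nabla w^+\|^2-(\nabla b,\nabla w^+)+\beta\|w^+\|^2+\beta(b,w^+)\\
&\le2\beta\|w^+\|^2+\frac14\|\nabla b\|^2+\frac\beta4\|b\|^2
\ \le\ 2\beta\|w^+\|^2+\beta\delta^2N^2 .
\end{align*}
Gronwall's lemma yields $\|w^+(T)\|\le\delta Ne^{2\beta T}$. Hence, at time $T$,
\[
\|(\sigma(u^\epsilon-u))^+\|\le\|w^+\|+\|b\|\le3\delta Ne^{2\beta T}.
\]
Adding these inequalities for $\sigma=1$ and $\sigma=-1$ proves the lemma.
\end{proof}

\section{Upper semicontinuity of random attractors for Reaction-Diffusion
equations on $\R^n$}

It remains to bound the attractors, which we do by summing a geometric series.
Put
\[
\kappa=e^{-\lambda/2},\qquad R=\frac{M}{1-\kappa},\qquad
\rho(\omega)=6Ne^{2\beta}\sum_{k=1}^\infty\kappa^{k-1}|\theta_{-k}\omega|_1 .
\]
The series converges, since
$|\theta_{-k}\omega|_1\le2\max_{-k\le t\le0}|\omega(t)|=O(k)$ by \eqref{lln}.

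\begin{lem}\label{bound}
If $\A_\epsilon\in\D$ is invariant under $\Phi_\epsilon$, then almost surely
\[
\|\A_\epsilon(\omega)\|\le R+\epsilon\rho(\omega).
\]
\end{lem}

\begin{proof}
Let $a_k=\|\A_\epsilon(\theta_{-k}\omega)\|$. Using \eqref{inv} and Lemmas
\ref{diss} and \ref{close}, all at time $1$, we find
\[
a_{k-1}\le\kappa a_k+M+6\epsilon Ne^{2\beta}|\theta_{-k}\omega|_1,
\qquad k\ge1 .
\]
Iteration gives $a_0\le\kappa^ka_k+R+\epsilon\rho(\omega)$ for every $k$, and
$\kappa^ka_k\to0$ by \eqref{D}.
\end{proof}

The main theorem follows. It is \cite[Theorem 6.3]{wan1} without the hypothesis
\eqref{extra}.

\begin{thm}
Let $g\in L^2(\R^n)$ and $h\in H^2(\R^n)\cap W^{2,p}(\R^n)$, and assume
\eqref{f1}--\eqref{f4}. Let $\A_\epsilon$ be the random attractor of \eqref{eq}
or, more generally, any family in $\D$ which is invariant under $\Phi_\epsilon$.
Then, for $P$-almost every $\omega$,
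\[
\lim_{\epsilon\to0}\dist(\A_\epsilon(\omega),\A)=0
\quad\mbox{in } L^2(\R^n).
\]
\end{thm}

\begin{proof}
Lemma \ref{bound} gives \eqref{c1}. Lemma \ref{close} gives
$d_\epsilon(m,\omega)\le6\epsilon Ne^{2\beta m}|\omega|_m$, and hence
\eqref{c2}. Now apply Theorem \ref{abstract}.
\end{proof}

\end{document}
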